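\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\An}{\mathcal A}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\sign}{sign}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]

\begin{document}

\title[Residue Forms and the Real GSV-Index]
{Residue Forms in Zero Dimensional Complete Intersections and the
Real GSV-Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giraldo, G\'omez-Mont and
Marde\v si\'c that expresses the constants in the signature formula
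for the GSV-index on an even dimensional real hypersurface through a
flag in the Jacobian algebra. The sum over the flag telescopes to two
signatures, and these appear when the degree of one map is computed in
two ways. We also include a proof of the earlier theorem that such
constants exist, so that no index formula on a singular variety is
assumed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\An_p$ denote the ring of real analytic germs at $p\in\R^n$.
Consider $f_1,\ldots,f_n\in\An_0$, vanishing at $0$, for which
\[
\A:=\An_0/(f_1,\ldots,f_n)
\]
has finite dimension. Fix a linear form $L:\A\to\R$ that is positive
on the Jacobian determinant of $(f_1,\ldots,f_n)$. By the theorem of
Eisenbud--Levine and Khimshiashvili (\cite{EL}, \cite{K}), the form
$L(ab)$ is non-degenerate and its signature $\sigma_\A$ is the local
degree $\deg_0(f_1,\ldots,f_n)$. Throughout, the signature $\Sig$ of a
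symmetric form, degenerate or not, is the number of positive squares
minus the number of negative squares.

To a further germ $f$ with $f(0)=0$, Giraldo, G\'omez-Mont and
Marde\v si\'c \cite{GGM} attach the ideals
\[
K_0:=\A,\qquad K_m:=\Ann_\A(f)\cap(f^{m-1})\quad(m\geq1)
\]
and a bilinear form of order $m$ on each $K_m$:
\[
\langle a,b\rangle_0:=L(fab),\qquad
\langle a,b\rangle_m:=L\Big(\frac{a}{f^{m-1}}\,b\Big)\quad(m\geq1).
\]
We write $\sigma_{\A,f,m}$ for its signature, and $s_j$ for the
signature of the form $L(f^jab)$ on $\A$. Thus $s_0=\sigma_\A$,
$s_1=\sigma_{\A,f,0}$, and $s_j=0$ for large $j$. Section 2 contains
the proof of:

\begin{Theorem}\label{flag}
For every $m\geq0$, the form of order $m$ is well defined and
symmetric, and its radical is $K_{m+1}$. The numbers $s_j$ do not
depend on $L$, and $\sigma_{\A,f,m}=s_{m-1}-s_{m+1}$ for $m\geq1$.
Consequently
\begin{equation}\label{telescope}
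\sum_{m\geq1}(\pm1)^m\sigma_{\A,f,m}=\sigma_{\A,f,0}\pm\sigma_\A .
\end{equation}
\end{Theorem}

Suppose that $\B_0:=\An_0/(f,f_2,\ldots,f_n)$ also has finite
dimension, and put
\[
\tau_0:=\sigma_{\B_0,f_1,0},\qquad
\tau_\pm:=\sum_p\sign f_1(p)\,\deg_p(f-t,f_2,\ldots,f_n).
\]
Here $\pm t>0$ is small and $p$ runs over the real zeros of
$(f-t,f_2,\ldots,f_n)$ near $0$. In Section 3 we compute the degree of
the map $((f-t)f_1,f_2,\ldots,f_n)$, first for $t=0$ and then for
$t\neq0$, and obtain:

\begin{Theorem}\label{jump}
$\tau_\pm=\tau_0+\sigma_{\A,f,0}\pm\sigma_\A$.
\end{Theorem}

Section 4 deals with vector fields. There $n=2N+1$ is odd, $f$ has an
algebraically isolated critical point at $0$, and
$f_i=\partial f/\partial x_i$, so that $\A$ is the Jacobian algebra.
Put $V_t:=f^{-1}(t)$. Let $X=\sum X^i\partial/\partial x_i$ be a real
analytic vector field vanishing at $0$ such that
\[
X(f)=hf\ \text{ for some }h\in\An_0,\qquad
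\B:=\An_0/(X^1,\ldots,X^n)\ \text{ has finite dimension.}
\]
Take a small closed ball $D$ centered at $0$, and then a small $t$
with $\pm t>0$. The GSV-index $\Ind_\pm(X)$ is the sum of the
Poincar\'e--Hopf indices of any vector field on $V_t\cap D$ that has
isolated zeros and is close to $X$ along $V_t\cap\partial D$
(\cite{GSV}, \cite{GM}). When $n=1$, each point of $V_t$ has index $1$.
G\'omez-Mont and Marde\v si\'c \cite{GM} showed that
\begin{equation}\label{index}
\Ind_\pm(X)=\sigma_{\B,h,0}+K_\pm
\end{equation}
with integers $K_\pm$ that do not depend on $X$. The main theorem of
\cite{GGM} determines them:

\begin{Theorem}[Giraldo, G\'omez-Mont, Marde\v si\'c]\label{main}
Formula \eqref{index} holds with
\[
K_+=\sum_{m\geq1}\sigma_{\A,f,m},\qquad
K_-=\sum_{m\geq1}(-1)^m\sigma_{\A,f,m}.
\]
\end{Theorem}

By \eqref{telescope}, this says that
$K_\pm=\sigma_{\A,f,0}\pm\sigma_\A$. Our proof ends in Section 4.1 if
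one starts from \eqref{index}, as \cite{GGM} does. Section 4.2 is a
supplement which proves \eqref{index} as well.

The proof in \cite{GGM}, also surveyed in \cite{M}, uses a Jordan
decomposition of $\A$, a bundle of algebras over the $t$-axis,
Jantzen's filtration of a degenerating family of forms, an isomorphism
between two flags, and Rosenlicht differentials to fix a sign. None of
these is needed below, and we do not revisit the interpretation of the
flag as a Jantzen filtration. Instead, one fact of linear algebra
(Lemma \ref{split}) is applied twice, and the transformation law for
residues takes care of the signs.

Several ingredients are borrowed. Lemma \ref{split} is standard. The
use of a pair of residue signatures to compute a topological invariant
of a real curve is due to Montaldi and van Straten \cite{MvS}. The work
closest to ours is that of Hennings \cite{H}. In its \S2.1 he uses the
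product formula of Lemma \ref{product}, for the same reason of
orthogonality, and our Lemma \ref{chain} is the hypersurface case of a
computation made there. His theorem gives the radial index on complete
intersections. In our situation its correction term consists of
$\tau_0$ and the Euler characteristic of a hyperplane section of $V_t$,
rather than invariants of $\A$. He also refers to an unpublished note
on hypersurfaces, which we have not seen. The contact vector fields
come from \cite{G} and \cite{GGM}. The two steps by which we shorten
the proof of Theorem \ref{main} are the telescoping in Theorem
\ref{flag} and the passage to $\A$ through a single degree in Theorem
\ref{jump}.

\section{Signatures of the Flag in $\A$}

Call $Z=(z_1,\ldots,z_n)\in\An_p^n$ \emph{finite} at $p$ if
$Q(Z):=\An_p/(z_1,\ldots,z_n)$ has finite dimension. Equivalently, $Z$
has no complex zero near $p$ other than, possibly, $p$ itself. Let $J_Z$
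be the Jacobian determinant of $Z$. The Grothendieck residue at $p$ of
$a\,dx_1\wedge\cdots\wedge dx_n/(z_1\cdots z_n)$ defines a linear form
$\Res_Z:Q(Z)\to\R$. We use three classical facts: (R1) and (R2) are in
\cite[Chapter 5]{GH}, and (R3) is the theorem of \cite{EL} and \cite{K}.
\begin{enumerate}
\item[(R1)] The form $\Res_Z(ab)$ on $Q(Z)$ is non-degenerate, and
$\Res_Z(J_Z)=\dim Q(Z)$.
\item[(R2)] If $Z$ and $Z'$ are finite and $Z'=MZ$ for a matrix $M$
over $\An_p$, then $\Res_{Z'}(a\det M)=\Res_Z(a)$.
\item[(R3)] The signature of $\Res_Z(ab)$ is $\deg_pZ$. If $Z(p)=0$,
then $J_Z$ spans the socle of $Q(Z)$, that is, the annihilator of the
maximal ideal.
\end{enumerate}
We allow $Z(p)\neq0$. The algebra, the residue and the degree are then
zero, and (R2) still holds because $\det M\in(Z')$ by Cramer's rule.

For $g\in\An_p$, define
\[
s_p(Z;g):=\text{the signature of }(a,b)\mapsto\Res_Z(gab)
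\text{ on }Q(Z).
\]
A signature does not change when the form is pulled back by a surjective
linear map. In particular, $s_p(Z;g)$ depends only on the linear form
$a\mapsto\Res_Z(ga)$ on $\An_p$, and $s_p(Z;e^2g)=s_p(Z;g)$ for every
unit $e$. Since every unit of $\An_p$ is $\pm$ a square, (R3) gives
\begin{equation}\label{unit}
s_p(Z;g)=\sign g(p)\,\deg_pZ\qquad\text{if }g(p)\neq0 .
\end{equation}

Let $L$ be a linear form on $Q(Z)$ with $L(J_Z)>0$. By (R1),
$L(a)=\Res_Z(wa)$ for some $w$. As $wJ_Z=w(p)J_Z$, we have $w(p)>0$, so
$w$ is the square of a unit. Hence $L(gab)$ has signature $s_p(Z;g)$,
whatever $L$ is. For the numbers defined in the Introduction this means
\begin{equation}\label{dictionary}
\begin{gathered}
s_j=s_0(f_1,\ldots,f_n;f^j),\qquad \sigma_{\B,h,0}=s_0(X;h),\\
\tau_0=s_0(f,f_2,\ldots,f_n;f_1).
\end{gathered}
\end{equation}

\begin{Lemma}\label{split}
Let $q$ be a symmetric bilinear form on a finite dimensional real vector
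space $E$. For every subspace $U\subset E$,
\[
\Sig(q)=\Sig(q|_U)+\Sig(q|_{U^\perp}).
\]
\end{Lemma}

\begin{proof}
After dividing by the radical of $q$, we may assume that $q$ is
non-degenerate. Then $I:=U\cap U^\perp$ is the radical of both $q|_U$
and $q|_{U^\perp}$. Write $U=I\oplus U'$ and $U^\perp=I\oplus U''$. The
spaces $U'$ and $U''$ are non-degenerate and orthogonal to each other.
The orthogonal complement of $U'\oplus U''$ is non-degenerate, has
dimension $2\dim I$, and contains the totally isotropic space $I$. So
its signature is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
The $s_j$ are independent of $L$ by \eqref{dictionary}. Since $L(ab)$ is
non-degenerate, the radical of $L(fab)$ is $\Ann_\A(f)=K_1$.

Let $m\geq1$. Apply Lemma \ref{split} to the form
$q(a,b)=L(f^{m-1}ab)$ on $\A$ and to $U=(f)$, for which
$U^\perp=\Ann_\A(f^m)$. Multiplication by $f$ maps $\A$ onto $U$ and
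pulls $q|_U$ back to $L(f^{m+1}ab)$. Multiplication by $f^{m-1}$ maps
$U^\perp$ onto $K_m$. The value $q(a,b)$ depends only on $f^{m-1}a$ and
$f^{m-1}b$, and
\[
q(a,b)=\langle f^{m-1}a,f^{m-1}b\rangle_m\qquad(a,b\in U^\perp).
\]
So the form of order $m$ is well defined and symmetric, and
\[
s_{m-1}=s_{m+1}+\sigma_{\A,f,m}.
\]
The $\sigma_{\A,f,m}$ with $m$ odd therefore add up to $s_0$, and those
with $m\geq2$ even add up to $s_1$. This is \eqref{telescope}.

Finally, $c\in K_m$ lies in the radical exactly when $L(cb)=0$ for all
$b\in\Ann_\A(f^m)$. For the non-degenerate form $L(ab)$, the space
$\Ann_\A(f^m)$ is the orthogonal of $(f^m)$. So the condition means
$c\in(f^m)$, that is, $c\in K_{m+1}$.
\end{proof}

\section{The Degree of a Product}

In this section $G$ denotes a list of $n-1$ germs. We write the
remaining entry first, but it may occupy any fixed position. If $(u,G)$
and $(v,G)$ are finite at $p$, so is $(uv,G)$, and (R2) gives
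\begin{equation}\label{cancel}
\Res_{(uv,G)}(ua)=\Res_{(v,G)}(a),\qquad
\Res_{(uv,G)}(va)=\Res_{(u,G)}(a).
\end{equation}
For $n=1$, the next lemma is the local form of the inversion formula for
Cauchy indices.

\begin{Lemma}[compare \cite{MvS}, \cite{H}]\label{product}
If $(u,G)$ and $(v,G)$ are finite at $p$, then
\[
\deg_p(uv,G)=s_p(u,G;v)+s_p(v,G;u).
\]
\end{Lemma}

\begin{proof}
Apply Lemma \ref{split} to $E=Q(uv,G)$, $q(a,b)=\Res_{(uv,G)}(ab)$ and
$U=uE$. By (R3), $\Sig(q)=\deg_p(uv,G)$. By \eqref{cancel} we have
$q(ua,b)=\Res_{(v,G)}(ab)$, so (R1) gives $U^\perp=vE$. Again by
\eqref{cancel},
\[
q(ua,ub)=\Res_{(v,G)}(uab),\qquad q(va,vb)=\Res_{(u,G)}(vab).
\]
Thus $\Sig(q|_U)=s_p(v,G;u)$ and $\Sig(q|_{U^\perp})=s_p(u,G;v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
Put $G=(f_2,\ldots,f_n)$. Choose a closed ball in $\C^n$ centered at $0$
on which $(ff_1,G)$ vanishes only at $0$, and let $D$ be its real part.
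For small $t$ the map $((f-t)f_1,G)$ has no zero on the boundary of the
complex ball. Hence it has finitely many zeros inside, and by homotopy
invariance of the degree
\[
\deg_0(ff_1,G)=\sum_{p\in D}\deg_p((f-t)f_1,G).
\]
Apply Lemma \ref{product} to every term. Since $(f_1,G)$ vanishes only
at $0$, we get
\[
s_0(f,G;f_1)+s_0(f_1,G;f)
=\sum_{p\in D}s_p(f-t,G;f_1)+s_0(f_1,G;f-t).
\]
The left side is $\tau_0+\sigma_{\A,f,0}$, by \eqref{dictionary}. For
$\pm t>0$, the function $f_1$ is nonzero at the zeros of $(f-t,G)$, and
$f-t$ has the value $-t$ at $0$. So by \eqref{unit} the right side is
$\tau_\pm\mp\sigma_\A$.
\end{proof}

\section{The Index of Tangent Vector Fields}

\subsection{Contact Vector Fields and the Constants $K_\pm$}

From now on $n=2N+1$ and $f_i=\partial f/\partial x_i$. Rotations of the
coordinates change none of the numbers in Theorem \ref{main}. We choose
them by the usual general position argument:
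\begin{enumerate}
\item[(GP)] Let $\Gamma$ be a complex analytic germ at $0$ of dimension
at most $d$, and let $g_1,\ldots,g_r\in\An_0$ have no common zero on
$\Gamma\setminus\{0\}$. Then $j\leq d$ generic real linear combinations
of the $g_i$ cut $\Gamma$ in dimension at most $d-j$.
\end{enumerate}
Indeed, a generic combination vanishes identically on no positive
dimensional component of the set cut out by the preceding ones.

\begin{Lemma}\label{smooth}
Let $Y$ be an analytic vector field tangent to $V_t$, with a zero at a
point $p\in V_t$ where $f_i(p)\neq0$. Let $Z$ be obtained from
$(Y^1,\ldots,Y^n)$ by replacing $Y^i$ with $f-t$. If $Z$ is finite at
$p$, then $\ind_p(Y|_{V_t})=s_p(Z;f_i)$.
\end{Lemma}

\begin{proof}
Replace the coordinate $x_i$ by $f-t$. This change of coordinates has
Jacobian $f_i$, so in the new coordinates $Z$ has degree
$\sign f_i(p)\deg_pZ$, which is $s_p(Z;f_i)$ by \eqref{unit}. The $i$th
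component of $Z$ is now the $i$th coordinate. Hence this degree is that
of the restriction of $(Y^j)_{j\neq i}$ to $V_t$. That restriction is
$Y|_{V_t}$ written in the chart $(x_j)_{j\neq i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{index} it is enough to treat one vector field. By (GP), applied
to $\{f=0\}$ and $f_1,\ldots,f_n$, we may rotate the coordinates so that
$(f,f_2,\ldots,f_n)$ is finite at $0$. Consider the contact vector fields
\[
C_t:=(f-t,\ f_3,-f_2,\ \ldots,\ f_n,-f_{n-1}).
\]
They satisfy $C_t(f)=f_1\cdot(f-t)$, and they are obtained from
$(f-t,f_2,\ldots,f_n)$ by a constant matrix of determinant $1$.

Take $X=C_0$, so that $h=f_1$. Then $\sigma_{\B,h,0}=\tau_0$ by (R2) and
\eqref{dictionary}. For small $t$ with $\pm t>0$, the field $C_t$ is
tangent to $V_t$ and close to $X$, and $f_1\neq0$ at its zeros. So Lemma
\ref{smooth} with $i=1$, (R2) and \eqref{unit} give
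\[
\Ind_\pm(X)=\sum_{p\in D}s_p(C_t;f_1)=\tau_\pm .
\]
By Theorems \ref{jump} and \ref{flag},
\[
K_\pm=\tau_\pm-\tau_0=\sigma_{\A,f,0}\pm\sigma_\A
=\sum_{m\geq1}(\pm1)^m\sigma_{\A,f,m}.\qedhere
\]
\end{proof}

\begin{Corollary}
The two GSV-indices of $X$ differ by $2\sigma_\A$, and their mean is
$\sigma_{\B,h,0}+\sigma_{\A,f,0}$.
\end{Corollary}

\subsection{Arbitrary Tangent Vector Fields}

We now remove the appeal to \cite{GM}. We show that for every $X$ as in
the Introduction there are rotated coordinates in which
$(f,f_2,\ldots,f_n)$ is finite at $0$ and
\begin{equation}\label{goal}
\Ind_\pm(X)-\tau_\pm=\sigma_{\B,h,0}-\tau_0 .
\end{equation}
Together with Theorems \ref{jump} and \ref{flag}, this proves
\eqref{index} with the stated constants.

For a vector field $Y$ and a real number $t$, put
\begin{align*}
Z_k(Y,t)&:=(f-t,\,Y^1,\ldots,Y^{k-1},\,f_{k+1},\ldots,f_n),
&&1\leq k\leq n,\\
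W_k(Y,t)&:=(f-t,\,Y^1,\ldots,Y^{k-1},\,Y^kf_{k+1},\,f_{k+2},\ldots,f_n),
&&1\leq k<n .
\end{align*}

\begin{Lemma}[after {\cite[\S2.1]{H}}]\label{chain}
Suppose that $Y(f)=h\cdot(f-t)$ near $p$ and that all $Z_k=Z_k(Y,t)$ are
finite at $p$. Then
\[
s_p(Z_n;f_n)-s_p(Z_1;f_1)=\sum_{j=1}^N\deg_pW_{2j}(Y,t).
\]
\end{Lemma}

\begin{proof}
The lists $Z_k$, $Z_{k+1}$ and $W_k$ differ in a single entry, which is
$f_{k+1}$, $Y^k$ and $Y^kf_{k+1}$ respectively. Modulo their common
entries, the tangency relation reads $Y^kf_k=-Y^{k+1}f_{k+1}$. Hence, by
\eqref{cancel},
\[
\Res_{Z_k}(f_ka)=\Res_{W_k}(Y^kf_ka)
=-\Res_{W_k}(f_{k+1}Y^{k+1}a)=-\Res_{Z_{k+1}}(Y^{k+1}a).
\]
For $k\leq n-2$, Lemma \ref{product} now gives
\begin{align*}
\deg_pW_{k+1}&=s_p(Z_{k+2};f_{k+2})+s_p(Z_{k+1};Y^{k+1})\\
&=s_p(Z_{k+2};f_{k+2})-s_p(Z_k;f_k).
\end{align*}
Add these equalities for $k=1,3,\ldots,n-2$.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
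We apply Lemma \ref{chain} first at the origin and then on $V_t$. Write
$\Gamma_k^t$ for the complex set $\{f=t,\ f_{k+1}=\cdots=f_n=0\}$.

\smallskip
\emph{1) Coordinates.} We make all $Z_k(X,0)$ finite at $0$ by descending
induction on $k$. Assume that $\dim\Gamma^0_k\leq k-1$ and that
$X^1,\ldots,X^k$ have no common zero on $\Gamma^0_k\setminus\{0\}$. This
holds for $k=n$. The functions $f_1,\ldots,f_k$ have no common zero on
$\Gamma^0_k\setminus\{0\}$ either.

Rotate $x_1,\ldots,x_k$ generically. This changes neither $\Gamma_k^0$
nor the ideals generated by the $Z_j(X,0)$ with $j>k$. By (GP), the new
$X^1,\ldots,X^{k-1}$ have no common zero on $\Gamma_k^0\setminus\{0\}$,
so $Z_k(X,0)$ is finite. If $k\geq2$, (GP) also shows that the new $f_k$
cuts $\Gamma^0_k$ in dimension at most $k-2$. So the assumption holds for
$k-1$.

\smallskip
\emph{2) The origin.} Let $G=(X^1,\ldots,X^{n-1})$. Modulo $G$ we have
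$hf=X^nf_n$, so \eqref{cancel} gives the following identity, which also
occurs in \cite[\S3]{Kl}:
\[
\Res_X(ha)=\Res_{(G,X^nf)}(fha)=\Res_{(G,X^nf)}(X^nf_na)
=\Res_{(G,f)}(f_na).
\]
As $n$ is odd, $(G,f)$ is an even permutation of $Z_n(X,0)$. Lemma
\ref{chain} at $p=0$ therefore says that
\begin{equation}\label{origin}
\sigma_{\B,h,0}-\tau_0=\sum_{j=1}^N\deg_0W_{2j}(X,0).
\end{equation}

\smallskip
\emph{3) A vector field on $V_t$.} Take $D$ inside a complex neighborhood
of $0$ on which $\nabla f$ and the $Z_k(X,0)$ vanish only at $0$, and on
which $\dim\Gamma_k^t\leq k-1$ for all $t$ and $1\leq k\leq n$. The last
condition can be met because the dimension of the fibers of
$(f,f_{k+1},\ldots,f_n)$ is upper semicontinuous. Let $\Omega$ be the
part of this neighborhood where $\sum f_i^2\neq0$. It contains
$D\setminus\{0\}$. For small $t$ with $\pm t>0$ and a constant
skew-symmetric matrix $S$, define on $\Omega$
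\[
Y:=X-\frac{t\,h}{\sum f_i^2}\,\nabla f+S\,\nabla f .
\]
Then $Y(f)=h\cdot(f-t)$. We claim that, for almost all real $S$,
\begin{enumerate}
\item[(a)] $P_k:=\Gamma_k^t\cap\Omega\cap\{Y^1=\cdots=Y^k=0\}$ is
discrete for $1\leq k\leq n$;
\item[(b)] $Y$ has no zero on $\Gamma_{n-1}^t\cap\Omega$.
\end{enumerate}

Fix $p\in\Gamma_k^t\cap\Omega$. As $S$ runs over the space $\mathcal S$
of complex skew-symmetric matrices, $Y(p)$ runs over the whole hyperplane
$f_1(p)y_1+\cdots+f_k(p)y_k=0$ of $\C^n$. So $p\in P_k$ imposes $k-1$
independent affine conditions on $S$, and $Y(p)=0$ imposes $n-1$. Since
$\dim\Gamma_k^t\leq k-1$, the analytic set of pairs $(p,S)$ with
$p\in P_k$ has dimension at most $\dim\mathcal S$. Likewise, the set of
pairs with $p\in\Gamma^t_{n-1}\cap\Omega$ and $Y(p)=0$ has dimension less
than $\dim\mathcal S$. Projecting to $\mathcal S$, we see that (a) and
(b) hold outside a countable union of complex submanifolds of positive
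codimension. Such a union meets the real matrices in a set of measure
zero. This proves the claim, and we fix a small real $S$ satisfying (a)
and (b).

\smallskip
\emph{4) The fiber $V_t$.} At a zero of $Z_k=Z_k(Y,t)$, tangency gives
$Y^kf_k=0$. So the zero set of $Z_k$ in $\Omega$ is $P_{k-1}\cup P_k$,
where $P_0:=\emptyset$. By (a), Lemma \ref{chain} applies at every
$p\in V_t\cap D$, and only finitely many of these points contribute. We
sum each of its terms over them.

The terms $s_p(Z_1;f_1)$ add up to $\tau_\pm$, by \eqref{unit}.

Let $p$ be a zero of $Z_n$. If $Y^n(p)\neq0$, tangency gives
$f_n\in(Z_n)$, so $s_p(Z_n;f_n)=0$. Otherwise $Y(p)=0$, and
$f_n(p)\neq0$ by (b). Then $s_p(Z_n;f_n)=\ind_p(Y|_{V_t})$, by Lemma
\ref{smooth} and the even permutation used in step 2. Every zero of
$Y|_{V_t}$ arises in this way, and $Y$ is close to $X$ on $\partial D$.
So the terms $s_p(Z_n;f_n)$ add up to $\Ind_\pm(X)$.

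Finally, modify $Y$ on a neighborhood of $0$ disjoint from $V_t$ so that
it becomes continuous on $D$. The map $W_{2j}(Y,t)$ is then continuous on
$D$, vanishes only on $V_t$, and is close to $W_{2j}(X,0)$ on
$\partial D$. So its local degrees add up to $\deg_0W_{2j}(X,0)$.

We have shown that $\Ind_\pm(X)-\tau_\pm$ equals the right side of
\eqref{origin}, which proves \eqref{goal}.
\end{proof}

\subsection{Examples}

\begin{Example}
If $f$ is quasi-homogeneous, then $f=0$ in $\A$, so
$K_\pm=\pm\sigma_\A$. For $f=x^2+y^2+z^2$ and the radial field we have
$\sigma_{\B,h,0}=\sigma_\A=1$. The two indices are $2$ and $0$, the Euler
characteristics of a sphere and of the empty set.
\end{Example}

\begin{Example}
The germ $f=(x^2+y^3)(x^3+y^2)+z^2$, treated by computer in \cite{GGM},
can now be done by hand. The relations $xf_x=yf_y=0$ give
$5x^5=5y^5=-(2+3xy)x^2y^2$ in $\A$. It follows that $f=u\,x^2y^2$ and
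that the Hessian determinant is $u'x^2y^2$, for units $u,u'$ with
$u(0)=1/5$ and $u'(0)=-88$. So $f$ lies in the socle and $L(f)<0$, which
gives $\sigma_{\A,f,0}=-1$.

The plane curve $(x^2+y^3)(x^3+y^2)=0$ has two real branches, so
$\sigma_\A=\deg_0\nabla f=1-2=-1$. Hence $K_+=-2$ and $K_-=0$. The arXiv
version of \cite{GGM} has these two values interchanged. It takes
$\sigma_{\A,f,1}=1$, whereas Theorem \ref{flag} gives
$\sigma_{\A,f,1}=\sigma_\A=-1$, because $f^2=0$ in $\A$.
\end{Example}

\end{document}
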